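# Explicit Master Curve of Glass Rheology

Claude

*Autonomous unpublished manuscript*

**The normalized viscosities of very different glasses fall close to one curve when plotted against a scaled strain rate [1]. This scaling law is empirical, and it comes with neither a formula for the curve nor an estimate of its error. Here we derive the curve for a broad class of mean-field models of thermally activated, elastically coupled shear transformation zones. At low temperature the viscosity obeys $\eta/\eta_N=\exp[-(\tau/\tau_*)^2]$. Within this class, the curve is independent of the barrier shape, the structural disorder, the noise statistics and the number of stress components. We prove an error bound that covers all strain rates from zero to the attempt frequency. The scaling stress $\tau_*$ is proportional to $\sqrt T$, so it is neither the yield strength nor the Eyring stress. The law gives a parameter-free relation between strain-rate sensitivity and viscosity, and it fixes the low-stress shape of the jamming phase diagram.**

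A glass under steady shear is Newtonian at low strain rates and flows at nearly constant stress at high rates. Song, Zhu and Chen [1] found that data from metallic, silicate and polymer glasses and from several soft materials collapse approximately when $\eta/\eta_N$ is plotted against $B_i=\dot\gamma\eta_N/\tau_C$. Here $\eta=\tau/\dot\gamma$ is the viscosity, $\eta_N$ is its Newtonian value and $\tau_C=3kT_g/V$ is the zero-temperature strength. They located the transition at $B_i=1$. They also found that single-zone theories [2,3] miss the transition region, and they attributed the discrepancy to many-body interactions.

Elastoplastic models represent these interactions as a mechanical noise that each plastic event exerts on the other zones [4,5]. With thermal activation included, Popović et al. [6] solved the scalar Gaussian model near the yield stress and left the low-stress regime open. Ferrero et al. [7] also studied the neighbourhood of yielding, and Ozawa and Biroli [8] treated the glass at rest. Separately, a quadratic stress dependence of the activation energy has been fitted to simulations of a metallic glass [9] and proposed for polymers from a Landau expansion [10]. We show that interactions necessarily generate this quadratic dependence in the models below, although every individual barrier decreases linearly at small stress.

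A zone carries a deviatoric stress $\sigma\in\mathbb R^n$ and a structural label $\theta$. The scalar model has $n=1$, and a three-dimensional solid has $n=5$. The zone is loaded at rate $G\dot\gamma$ along $\sigma_1$ and rearranges at rate $\nu e^{-W(\sigma,\theta)/kT}$. Its stress and label are then redrawn from a density $\rho$. The distribution $P(\sigma,\theta,t)$ obeys

$$\partial_tP=-G\dot\gamma\,\partial_1P+\Gamma LP-\nu e^{-W/kT}P+\Gamma\rho. \tag{1}$$

Here $\Gamma=\nu\int e^{-W/kT}P$ is the plastic activity, $L$ generates the noise, and the shear stress is $\tau=\int\sigma_1P$. We make four assumptions and hold all model parameters fixed as $T$ varies.

1. *Noise.* Either $L=\alpha\Delta$ with $\alpha>0$, for which we set $\mu=2$, or
$$L\phi(\sigma)=\mathrm{p.v.}\!\int[\phi(\sigma+z)-\phi(\sigma)]J(z)\,dz,\qquad J(z)=\frac{j(|z|)}{|z|^{n+\mu}},\quad 1\le\mu<2.$$
The cutoff $j$ is smooth, nonincreasing and compactly supported, with $j(0)>0$. Eshelby stress fields correspond to $\mu=1$ [5].

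2. *Barriers.* $W\ge0$ is a bounded Lipschitz function of $(|\sigma|,\theta)$ that vanishes for $|\sigma|\ge\sigma_m$. Where it is positive, it is smooth in these variables and $\partial W/\partial|\sigma|<0$. Either all zones are identical, or $\theta$ ranges over an open set in $\mathbb R^l$ and $\theta_1=W(0,\theta)$ is the unstressed barrier. Linear barriers [2] and cooperative shear barriers [3] are both allowed.

3. *Renewal.* $\rho$ is smooth, compactly supported and, for each $\theta$, a nonincreasing function of $|\sigma|$. In the scalar Gaussian model with identical zones we also allow $\rho=\delta(\sigma)$.

4. *Glass state.* The noise is too weak to sustain activity without heat. To state this precisely, let $\xi_s$ be the process generated by $L$, draw $(\sigma_0,\theta)$ from $\rho$, and follow $\sigma_0+\xi_s+vs\,\mathbf e_1$ until its barrier first falls below $E$. Let $M_0(E,v)$ be the mean duration of this path and $S_0(E,v)$ the mean integral of $\sigma_1$ along it. We assume $M_0(0^+,0)>1$.

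The Methods show that $M_0(W_N,0)=1$ defines a unique energy $W_N>0$, and that

$$\tau_0^2=2W_N\,\frac{\partial_EM_0\,(\partial_vS_0)^2}{\partial_v^2M_0}\bigg|_{(W_N,0)} \tag{2}$$

is finite and positive. With $\mathcal W$ the Lambert function, define

$$F(x)=\exp\!\left[-\tfrac12\mathcal W(2x^2)\right],\qquad\text{that is,}\quad x=ye^{y^2},\quad F=e^{-y^2}. \tag{3}$$

Thus $F\simeq1-x^2$ for small $x$, and $F\simeq\sqrt{\ln x}/x$ for large $x$.

**Theorem.** *Under assumptions 1–4 and for all sufficiently low $T$, Equation (1) has a steady state at every strain rate and a finite Newtonian viscosity. As $T\to0$, $kT\ln(\nu\eta_N/G)\to W_N$. There is a stress*

$$\tau_*=\tau_0\sqrt{kT/W_N}\;[1+o(1)] \tag{4}$$

*such that every steady state with $0<\dot\gamma\le\nu$ satisfies*

$$\left|\ln\frac{\eta/\eta_N}{F(x)}\right|\le C\,\frac{kT}{W_N}\ln(1+x^2),\qquad x=\frac{\dot\gamma\eta_N}{\tau_*}. \tag{5}$$

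*Below a temperature-independent stress, the viscosity and the rate sensitivity $m=\partial\ln\tau/\partial\ln\dot\gamma$ satisfy*

$$\ln\frac{\eta_N}{\eta}=\frac{\tau^2}{\tau_*^2}\left[1+O\!\left(\frac{\tau^2}{\tau_0^2}\right)\right],\qquad \frac1m-1=2\ln\frac{\eta_N}{\eta}\left[1+O\!\left(\frac{\tau^2}{\tau_0^2}\right)\right]. \tag{6}$$

*The constants depend on the model but not on $T$ or $\dot\gamma$.*

At fixed $x$, the relative error of the master curve is of order $T$. It tends to zero as long as $\ln(1+x^2)\ll W_N/kT$, a window that includes arbitrarily many decades of shear thinning. Up to the attempt frequency, the curve remains correct within a temperature-independent factor.

The mechanism is collective. Each event drives other zones towards instability, and the activity adjusts until zones rearrange near one common barrier height $E$. This self-organized threshold was identified in refs. [6,8]. Shear shortens the life of a zone, so the threshold must fall to restore the balance. Since reversing the shear has the same effect, a smooth change must be even in the stress. The proof shows that the change remains smooth as $T\to0$ and that its quadratic coefficient cannot vanish.

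The constants are explicit in the Hébraud–Lequeux model [4], which is the scalar Gaussian case with $\rho=\delta$. For any barrier shape,

$$W_N=W(a),\qquad \tau_*^2\simeq\frac a6\,\frac{kT}{V^*},\qquad a=\sqrt{2\alpha},\quad V^*=-W'(a). \tag{7}$$

The scaling stress is therefore proportional to the geometric mean of the internal stress $a$ and the Eyring stress $kT/V^*$.

The theorem corrects the empirical criterion $B_i=1$ for these models. At fixed $B_i$, the variable $x$ grows as $T^{-1/2}$ on cooling, and Equation (5) gives $\eta/\eta_N\to0$. Hence no temperature-independent stress can collapse the flow curves. To leading order, the transition $x=1$ lies at

$$B_i\simeq\frac{\tau_0/\tau_C}{\sqrt{\ln(\nu\eta_N/G)}}. \tag{8}$$

This also suggests why the empirical collapse across temperatures works so well. For $\nu=10^{13}\ \mathrm{s^{-1}}$ and $G=30$ GPa, raising $\eta_N$ from $10^8$ to $10^{15}$ Pa·s changes Equation (8) by a factor of only 1.3.

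The relation $1/m=1+2\ln(\eta_N/\eta)$ can be tested without fitting a stress scale. After a hundredfold drop in viscosity it gives $m=0.098$, whereas the hyperbolic-sine law of independent zones gives $0.137$. The apparent activation volume, $-kT\,\partial\ln\eta/\partial\tau\simeq2W_N\tau/\tau_0^2$, rises from zero in proportion to the stress. Measurements at different stresses can thus return very different zone sizes even if all zones are identical.

The law also determines the low-stress boundary of the jamming phase diagram [11] at fixed volume. On a contour of constant viscosity, set $kT_0=W_N/\ln(\nu\eta/G)$. Equations (4) and (6) give

$$\frac T{T_0}+\left(\frac\tau{\tau_0}\right)^2=1+O\!\left(\frac{\tau^4}{\tau_0^4}\right)+o(1). \tag{9}$$

This derives the form that Guan, Chen and Egami [9] found by simulation, with the coefficient given by Equation (2).

These results concern homogeneous steady flow in mean-field theory. Spatial correlations, shear bands and athermal materials are not covered, and agreement with experiment remains to be established. In particular, the two ends of the room-temperature indentation range in ref. [1] would give different values of $\tau_*$, about 0.9 and 0.4 GPa. Those are transient measurements near the yield stress. Steady homogeneous flow near $T_g$ is the appropriate test.

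In summary, thermally activated zones coupled by mechanical noise follow one explicit master curve with a controlled error. The material enters the limiting curve only through $\eta_N$ and $\tau_*$, and Newtonian flow ends at a stress proportional to $\sqrt T$.

## Methods

**Reduction of the steady state**

We write $\varepsilon=kT$ and use fixed units of stress and energy. Positive constants $c,C$ are independent of $T$. Set

$$E=\varepsilon\ln(\nu/\Gamma),\qquad v=G\dot\gamma/\Gamma,\qquad \kappa=e^{(E-W)/\varepsilon}.$$

For arbitrary $(E,v)$, let $p$ solve

$$(-L+v\partial_1+\kappa)p=\rho,\qquad M(E,v)=\int p,\qquad S(E,v)=\int\sigma_1p. \tag{S1}$$

At fixed $T$, $\kappa$ lies between two positive constants. The solution is therefore unique, and it is the occupation density of the process in assumption 4 killed at rate $\kappa$. Steady states of Equation (1) correspond exactly to $M=1$, and then

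$$\tau=S,\qquad \eta=\frac G\nu\,\frac\tau v\,e^{E/\varepsilon}. \tag{S2}$$

By reflection, $M$ is even and $S$ is odd in $v$.

Integrating (S1) against $1$ and $\sigma_1$ gives $\int\kappa p=1$ and $\int\sigma_1\kappa p=vM$. Put $\kappa_\infty=e^{E/\varepsilon}$ and $f=1-e^{-W/\varepsilon}$, so that $0\le f\le1$ and $f=0$ for $|\sigma|\ge\sigma_m$. Then

$$M=\int fp+\frac1{\kappa_\infty},\qquad S=\int\sigma_1fp+\frac{vM}{\kappa_\infty}. \tag{S3}$$

Since $M$ decreases strictly from $\infty$ to $0$ in $E$, the equation $M=1$ has a unique continuous solution $E(v)$. It lies in $[0,\sup W]$, because $1/\sup\kappa\le M\le1/\inf\kappa$. Hence $\dot\gamma=(\nu/G)ve^{-E(v)/\varepsilon}$ takes every positive value.

In a steady state, testing (S1) with $\phi=\arctan\sigma_1$ gives

$$v\int p\,\partial_1\phi=\int(\kappa p-\rho)\phi-\int pL\phi\le C.$$

Thus $\int fp\le C/v$, and (S3) gives $1\le(C+G\dot\gamma/\nu)/v$. All steady states with $\dot\gamma\le\nu$ therefore have $v\le v_1:=C+G$.

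Two uniform estimates hold for $E\ge0$ and $|v|\le v_1$, because $\kappa\ge1$ for $|\sigma|\ge\sigma_m$.

First, the lifetime has a uniform exponential tail. Indeed, from any starting point, the process spends half of a fixed long time interval outside that ball with probability at least $c$.

Second, let brackets denote integration over $\sigma$ at fixed $\theta$. The form

$$Q_v(p,w)=\langle-Lp,w\rangle+v\langle\partial_1p,w\rangle+\langle\kappa p,w\rangle$$

is uniformly bounded and coercive in the norm

$$\|p\|^2=\|p\|_{H^{\mu/2}}^2+\langle\kappa p,p\rangle. \tag{S4}$$

The drift term is antisymmetric, and it is bounded because $\mu\ge1$. The symbol of $-L$ at wavevector $\mathbf k$ is comparable to $\min(|\mathbf k|^2,|\mathbf k|^\mu)$. It therefore controls the $L^2$ distance between $p$ and its translate by $2\sigma_m$. Together with the $\kappa$ term, this controls $\|p\|_{L^2}$ and proves coercivity.

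**Smoothness at low temperature**

Let $W_{\max}$ be the supremum of $W(0,\theta)$ over labels with $\rho(0,\theta)>0$. Let $I$ be any compact interval in $(0,W_{\max})$.

**Lemma 1.** *As $T\to0$, $M$ and $S$ converge to $M_0$ and $S_0$ uniformly on $I\times[-v_1,v_1]$, together with all their derivatives.*

*Proof.* Direct differentiation in $E$ costs a factor $1/\varepsilon$. We avoid it by changing coordinates, as in Hadamard's method of domain variation [12]. Fix $E_*\in I$ and $h>0$ with $4h<\min(E_*,W_{\max}-E_*)$, and write $E=E_*+b$ with $b$ small.

*Step 1: a clipped rate.* Let $\tilde\kappa$ be $\kappa$ clipped to $[e^{-h/\varepsilon},e^{h/\varepsilon}]$, and let $\tilde p$ be the corresponding solution of (S1). Choose a smooth compactly supported $\omega(\sigma)$ equal to 1 for $|\sigma|\le\sigma_m$. Define $\tilde M=\int\omega\tilde p$ and $\tilde S=\int\sigma_1\omega\tilde p$.

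Let $\theta^b$ be $\theta$ with $\theta_1$ increased by $b$. For identical zones the label is unchanged. Let $R(\cdot,\theta)$ be the inverse of $r\mapsto W(r,\theta)$, where $r=|\sigma|$. Choose a smooth $\zeta$ equal to 1 within $2h$ of $E_*$ and to 0 beyond $3h$. Define the radial map

$$\psi_b:\ r\longmapsto r+\zeta\big(W(r,\theta)\big)\left[R\big(W(r,\theta)+b,\theta^b\big)-r\right].$$

It fixes $r=0$, so it multiplies $\sigma$ by a smooth function of $(r,\theta,b)$. Hence $\psi_b$ is a diffeomorphism close to the identity, and $D\psi_b$ depends smoothly on $b$ in the Lipschitz norm. Moreover,

$$\tilde\kappa_{E_*+b}(\psi_b\sigma,\theta^b)=\tilde\kappa_{E_*}(\sigma,\theta). \tag{S5}$$

Where $|W-E_*|\le2h$, this holds because the map raises $W$ by exactly $b$. Elsewhere both sides take the same clipped value.

Now change variables by $\psi_b$ in the clipped form for label $\theta^b$. Its terms transform as follows.

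- The killing term becomes $\int\tilde\kappa_{E_*}\,pw\det D\psi_b$.
- The Gaussian term acquires bounded coefficients that are smooth in $b$.
- The jump kernel becomes $J(\psi_b\sigma-\psi_b\sigma')$ times two Jacobians. Each of its $b$-derivatives is bounded by $C|\sigma-\sigma'|^{-n-\mu}$.
- The drift acquires Lipschitz coefficients that are smooth in $b$. These are bounded multipliers on $H^{1/2}$.

All $(b,v)$-derivatives of the form are thus bounded independently of $T$, in the fixed norm (S4) built from $\tilde\kappa_{E_*}$. The transformed source and observables have bounded derivatives in the dual norm. This includes $\rho=\delta$, since $\delta\in H^{-1}(\mathbb R)$ and $\psi_b$ is then the identity near 0. Differentiating the inverse of the coercive form and integrating over $\theta$, we obtain uniform bounds on all derivatives of $\tilde M$ and $\tilde S$.

*Step 2: removing the clipping.* For $\phi=\omega$ or $\sigma_1\omega$, let $\tilde u(\sigma)$ be the expected integral of $\phi$ along the clipped process started at $\sigma$. It is uniformly bounded, and the resolvent identity gives

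$$\int\phi(\tilde p-p)=\int(\kappa-\tilde\kappa)p\,\tilde u.$$

Where $W>E+h$, we have $|\kappa-\tilde\kappa|\le e^{-h/\varepsilon}$.

Where $W<E-h$, we have $0\le\kappa-\tilde\kappa\le\kappa$. Around such a point, $\tilde\kappa\ge K:=e^{h/2\varepsilon}$ on a ball of fixed radius. By Doob's inequality, the process leaves this ball before an exponential time of rate $K$ with probability at most $C/K$. Hence $|\tilde u|\le C/K$ at that point. Since $\int\kappa p=1$, the whole integral is $O(1/K)$.

Also $\int|\omega-f|p=O(e^{-h/\varepsilon})$. Indeed, $|\omega-f|\le e^{-h/\varepsilon}$ where $W\ge E-h$, and $p\le e^{-h/\varepsilon}\kappa p$ elsewhere. By (S3), $M-\tilde M$ and $S-\tilde S$ are therefore $O(e^{-h/2\varepsilon})$.

Direct differentiation of $Q_v$ bounds their derivatives of order $i$ by $C_i\varepsilon^{-i}$. Interpolation between the supremum norm and higher derivatives then makes every derivative of these differences exponentially small. Thus $M$ and $S$ have uniformly bounded derivatives of all orders.

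*Step 3: the limit.* Let $t(E)$ be the first time at which $W<E$, and take $E'>E$. The survival weight $\exp(-\int_0^s\kappa)$ tends to 1 for $s<t(E')$. By right continuity of the path, it tends to 0 for $s>t(E)$. The uniform tail bound gives

$$M_0(E',v)\le\liminf M(E,v)\le\limsup M(E,v)\le M_0(E,v).$$

The uniform Lipschitz bound on $M$ now forces $M_0$ to be continuous in $E$. Hence $t(E')\uparrow t(E)$ almost surely as $E'\downarrow E$, and both $M\to M_0$ and $S\to S_0$. The Arzelà–Ascoli theorem gives convergence of the derivatives. ∎

**Strict shear thinning**

**Lemma 2.** *For small $T$, $E\in I$ and $0<v\le v_1$,*

$$-\partial_EM(E,0)\ge c,\qquad M(E,0)-M(E,v)\ge cv^2,\qquad S(E,v)\ge cv. \tag{S6}$$

*The last bound also holds for all steady states with $0\le E\le\max I$ and $0<v\le v_1$.*

*Proof.* Parity refers to the reflection $\sigma\mapsto\bar\sigma$ that reverses $\sigma_1$. We call an odd function *positive* if it is nonnegative for $\sigma_1>0$. Write $H=-L+\kappa$. Step 1 follows the method of antisymmetric maximum principles [13].

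*Step 1: two maximum principles.* On odd functions, the jump form is a Dirichlet form on the half-space, with kernel

$$J^-(\sigma,\sigma')=J(\sigma-\sigma')-J(\sigma-\bar\sigma')\ge0$$

and a nonnegative killing term. The Gaussian form is that of the Dirichlet Laplacian on the half-space. In both cases, testing with the negative part shows that $H^{-1}$ preserves positive odd functions. The same holds for the resolvents of $L$, and hence for $e^{sL}$.

We also need a weak Harnack inequality. Suppose that $g$ and $Hg$ are positive odd functions, and that $\kappa\le1$ on a connected open subset $U$ of the half-space. Then

$$\operatorname*{ess\,inf}_{A}g\ge c\int_{A'}g\qquad\text{for compact }A,A'\subset U, \tag{S7}$$

with $c$ depending only on $L$ and the sets. For Gaussian noise this is the classical inequality for nonnegative supersolutions of $-\alpha\Delta+1$ (ref. [14], Theorem 8.18).

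For jumps, take disjoint balls $B,B'\subset U$, small and close enough that $J^-\ge c$ between them. Take a smooth bump $\phi\ge0$ supported in $B'$. On the half-space put $z=(t\phi-g)_+$ and $w=(g-t\phi)_+$, and extend all three functions oddly. Since $w=g$ on $B$,

$$0\le Q_0(g,z)=tQ_0(\phi,z)+Q_0(w,z)-Q_0(z,z)\le\Big(Ct-c\int_Bg\Big)\int_{B'}z.$$

Thus $g\ge t\phi$ whenever $0<t<(c/C)\int_Bg$. Finite chains of such balls give (S7).

*Step 2: signs.* Define

$$u=H^{-1}1=\kappa_\infty^{-1}+H^{-1}f,\qquad g=-\partial_1u,\qquad q=p_{\rm odd}/v.$$

Differentiating $Hu=1$ gives $Hg=(\partial_1\kappa)u$, which is positive odd. Hence $g$ is positive odd.

To treat $q$, consider the nonnegative functions with the following property. For every plane $\sigma_1=\lambda\le0$, the value at each point to its right is at least the value at the mirror point. This class contains $\rho$ and $e^{-s\kappa}$. It is preserved by products, by translations to the right and, by Step 1, by $e^{sL}$. The Trotter product formula therefore places

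$$p=\int_0^\infty e^{s(L-v\partial_1-\kappa)}\rho\,ds$$

in the class. Taking $\lambda=0$ shows that $q$ is positive odd. The case $\rho=\delta$ follows by approximation.

*Step 3: identities.* From $H(p|_{v=0}-p)=v\partial_1p$ and (S3),

$$M(E,0)-M(E,v)=v^2\!\int\langle g,q\rangle\,d\theta,\qquad S=v\!\int\langle\sigma_1,q\rangle\,d\theta. \tag{S8}$$

At $v=0$ we have $p\ge|H^{-1}(\rho\operatorname{sgn}\sigma_1)|$. Since $W$ is Lipschitz, we also have $|Hg|\le C\kappa u/\varepsilon$. Therefore

$$-\partial_EM(E,0)=\frac1\varepsilon\int\langle p,\kappa u\rangle\,d\theta\ge c\int\langle\rho,|g|\rangle\,d\theta. \tag{S9}$$

All the integrands in (S8) and (S9) are nonnegative.

*Step 4: the integrals stay away from zero.* Take any sequence with $T\to0$, $E\to E_*\in I$ and $v\to v_*\in[0,v_1]$. Fix a label with $\rho(0,\theta)>0$ and $W(0,\theta)>E_*$. Such labels have positive measure. Let $D$ be the ball $\{W>E_*\}$ and $D_+$ its right half. Locally uniformly, $\kappa\to0$ in $D$ and $\kappa\to\infty$ outside its closure.

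The functions $H^{-1}f$ and $p$ are bounded in the norm (S4). So is $q$, because $Hq=-\partial_1p_{\rm even}$. Along a subsequence they converge, weakly in $H^{\mu/2}$ and locally in $L^2$, to limits $u_0,p_0,q_0$ that vanish outside $D$. In $D$,

$$-Lu_0=1,\qquad(-L+v_*\partial_1)p_0=\rho,\qquad Lq_0=\partial_1p_{0,\rm even},\qquad p_{0,\rm odd}=v_*q_0.$$

An $H^{1/2}$ function that vanishes outside $D$ and is constant on each chord parallel to $\mathbf e_1$ must vanish, because the indicator of an interval is not in $H^{1/2}(\mathbb R)$. If $q_0$ were zero, this would force $p_0=0$, contrary to $\rho\ne0$ in $D$. Hence $q_0\ne0$. Likewise $u_0$ is even and nonzero, so $\partial_1u_0\ne0$ in $D_+$.

It follows that the integral of $g$ over some compact subset of $D_+$ stays away from zero. By (S7), $g$ is then eventually bounded below by a positive constant on each compact subset of $D_+$. Thus $\langle g,q\rangle$, $\langle\sigma_1,q\rangle$ and $\langle\rho,|g|\rangle$ stay away from zero. The argument applies to every subsequence, so all three have positive lower limits along the original sequence. Fatou's lemma in $\theta$ proves (S6).

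For $\rho=\delta$, the first bound follows instead from Lemma 1 and $M_0(E,0)=R(E)^2/2\alpha$.

It remains to consider steady states with $E\to0$. If $\kappa_\infty$ stays bounded, (S3) and Step 2 give $S\ge v/\kappa_\infty\ge cv$. If $\kappa_\infty\to\infty$, the argument for $q_0\ne0$ applies with $D=\{W>0\}$. ∎

**Proof of the theorem**

By Lemmas 1 and 2, $M_0(\cdot,0)$ is smooth and strictly decreasing on $(0,W_{\max})$. It tends to zero at $W_{\max}$, where the balls $\{W>E\}$ shrink to points. Assumption 4 therefore gives a unique $W_N$, and $E(0)\to W_N$. At $(W_N,0)$ the lemmas give

$$\partial_EM_0<0,\qquad\partial_v^2M_0<0,\qquad\partial_vS_0>0,$$

so Equation (2) is well defined.

*Small $v$.* The implicit function theorem applies on an interval $|v|\le v_0$ independent of $T$. On this interval $E(v)$ and $\tau(v)=S(E(v),v)$ have uniformly bounded derivatives. By parity,

$$E(v)=E(0)-A_Tv^2+O(v^4),\qquad\tau(v)=\chi_Tv+O(v^3).$$

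The coefficients $A_T=\partial_v^2M/(2\partial_EM)$ and $\chi_T=\partial_vS$, evaluated at $(E(0),0)$, have positive limits. Equation (S2) gives $\eta_N=(G\chi_T/\nu)e^{E(0)/\varepsilon}$, which proves the assertion on $\eta_N$.

After decreasing $v_0$, we may use $\tau$ as the variable. The function

$$U_T(\tau):=\varepsilon\ln\frac{\eta_N}{\eta}=E(0)-E(v)-\varepsilon\ln\frac{\tau}{\chi_Tv}$$

is even and has uniformly bounded derivatives. Hence

$$U_T=c_T\tau^2+O(\tau^4),\qquad\tau U_T'=2c_T\tau^2+O(\tau^4),\qquad c_T=\frac{A_T}{\chi_T^2}+O(\varepsilon)\to\frac{W_N}{\tau_0^2}.$$

Define $\tau_*^2=\varepsilon/c_T$, which gives Equation (4). Since $1/m=1+\tau U_T'/\varepsilon$, Equation (6) follows. The bound $\tau\ge cv$ in Lemma 2 shows that all steady states of sufficiently small stress lie in this range.

Put $y=\tau/\tau_*$ and define $y_F$ by $x=y_Fe^{y_F^2}$. Then $\eta/\eta_N=y/x$ and $F(x)=y_F/x$, so the left side of Equation (5) is $|\ln(y/y_F)|$.

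Equation (6) reads $x=ye^{y^2(1+d)}$ with $|d|\le C\tau^2\le\frac12$. By monotonicity of $ye^{y^2}$, the value $y_F$ lies between $y$ and $y\sqrt{1+d}$. Consequently

$$|\ln(y/y_F)|\le C\tau^2\le C\varepsilon y_F^2\le C\varepsilon\ln(1+x^2),$$

where the last step uses $x^2\ge e^{y_F^2}-1$.

*The range $v_0\le v\le v_1$.* Lemma 2 gives $M(E(0),v)\le1-cv_0^2$. The uniform Lipschitz bound in $E$ then gives $0\le E(v)\le E(0)-c$. Lemma 2 and (S3) give $c\le\tau\le C$.

By (S2), $\varepsilon\ln(\eta_N/\eta)$ lies between two positive constants. Thus $y^2$, $\ln x$ and $y_F^2$ are all comparable to $1/\varepsilon$. The left side of Equation (5) is bounded, while $\varepsilon\ln(1+x^2)\ge c$. This proves Equation (5) in the remaining range. ∎

**The Hébraud–Lequeux constants**

Consider drifted Brownian motion started at 0 and stopped at $\pm R$, where $W(R)=E$. The two exit probabilities have ratio $e^{vR/\alpha}$. Applying Dynkin's formula to $\sigma$ and $\sigma^2$ gives

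$$M_0=\frac Rv\tanh\frac{vR}{2\alpha},\qquad 2vS_0+2\alpha M_0=R^2.$$

The condition $M_0(W_N,0)=1$ gives $R=a=\sqrt{2\alpha}$. At this point

$$\partial_EM_0=-\frac2{aV^*},\qquad\partial_v^2M_0=-\frac2{3a^2},\qquad\partial_vS_0=\frac16.$$

Equation (2) becomes $\tau_0^2=W_Na/(6V^*)$, which proves Equation (7).

**Data availability**

No experimental or simulation data were generated. The measured values mentioned in the text are from ref. [1].
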